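\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tp}{{}^{t}\!}

\title{Cubic threefolds, intermediate Jacobians and integral motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C34, 14C15, 14J30, 14K30}
\keywords{Cubic threefold, polarization, Torelli problem, Chow motive}

\begin{document}

\begin{abstract}
We study the Torelli problem for cubic and quartic hypersurfaces when the polarization is forgotten. We construct arbitrarily large sets of pairwise non-birational smooth cubic threefolds with isomorphic intermediate Jacobians and isomorphic integral Chow motives. These sets move in two-parameter families. We also obtain, in every dimension at least three, arbitrarily many smooth cubics, and arbitrarily many smooth quartics, with the same integral Hodge structure. In contrast, an abelian variety with commutative endomorphism ring is the intermediate Jacobian of at most sixteen cubic threefolds.
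\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Clemens and Griffiths \cite{ClGr}, a smooth complex cubic threefold $X$ is determined by its intermediate Jacobian $J(X)$ together with its principal polarization. The abelian variety $J(X)$ alone is a weaker invariant, equivalent to the Hodge structure on $H^3(X,\Z)$. For an abelian fivefold $A$, let $\nu(A)$ be the number of isomorphism classes of smooth cubic threefolds $X$ with $J(X)\simeq A$ as unpolarized varieties. This number is finite, because $A$ has finitely many principal polarizations up to automorphism (Narasimhan and Nori \cite{NaNo}).

The corresponding number for curves has a long history, which begins with Humbert. Hayashida \cite{Ha} expressed the number of genus $2$ curves with Jacobian $E\times E$, for $E$ with complex multiplication, in terms of class numbers. Howe \cite{Ho} found arbitrarily many plane quartics with one Jacobian, and Ciliberto and van der Geer \cite{CiGe} found pairs of curves of genus $4$. Lange \cite{La} studied simple abelian varieties with several principal polarizations, and Rotger \cite{Ro} showed that arbitrarily many genus $2$ curves can share a simple Jacobian.

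For hypersurfaces, the generic results point the other way. Apart from finitely many degrees and dimensions, a very general hypersurface of dimension at least two is determined even by its unpolarized rational Hodge structure (see Donagi \cite{Do} and Voisin \cite{Vo2}). Moreover, cubic threefolds form a locus of codimension $5$ in $\mathcal A_5$. A second principal polarization on $J(X)$ therefore has no reason to come from a cubic. This leads to the following problem: \emph{is a smooth cubic threefold determined, at least up to a bounded number of possibilities, by its unpolarized intermediate Jacobian, or by its integral Chow motive?} We know of no earlier example with $\nu(A)\ge2$. Our first result gives a negative answer for both invariants.

\begin{theorem}\label{main}
Let $k\equiv5\pmod 6$ be a prime and let $N=(k+1)/6$. There are a nonempty open set $U\subset\C^2$ and, for each $t\in U$, smooth cubic threefolds $X_1(t),\dots,X_N(t)$ such that:
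\begin{enumerate}
\item they are pairwise non-birational;
\item their intermediate Jacobians are isomorphic as abelian varieties;
\item their Chow motives with integer coefficients are isomorphic.
\end{enumerate}
For each $j$, the map sending $t$ to the isomorphism class of $X_j(t)$ has finite fibres.
\end{theorem}

To overcome the codimension, we work with the cyclic triple covers of $\PP^3$. By Allcock, Carlson and Toledo \cite{ACT}, their periods fill the complement of a hyperplane arrangement in a complex ball. This allows us to change the polarization without leaving the family. The statement on motives rests on Voisin's criterion \cite{Vo1} for a decomposition of the diagonal.

The statement on Hodge structures extends to all higher dimensions, and also to quartics.

\begin{theorem}\label{hyper}
Let $d\in\{3,4\}$ and $r\ge3$. There are arbitrarily large sets of pairwise non-isomorphic smooth hypersurfaces $X\subset\PP^{r+1}$ of degree $d$ whose groups $H^r(X,\Z)$ are isomorphic as Hodge structures.
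\end{theorem}

A birational map between smooth quartic threefolds is an isomorphism, by Iskovskikh and Manin \cite{IsMa}. Hence we obtain the following.

\begin{corollary}
There are arbitrarily large sets of pairwise non-birational smooth quartic threefolds with isomorphic unpolarized intermediate Jacobians.
\end{corollary}

Our last result concerns the size of $\nu(A)$. Let $\cE=\Z[\omega]$ be the ring of Eisenstein integers and let $E=\C/\cE$. For $n\ge1$, put
$$
A_n=E^3\times\C^2/L_n,\qquad L_n=\{(x,y)\in\cE^2:\ x\equiv\bar y \bmod n\}.
$$

\begin{theorem}\label{growth}\leavevmode
\begin{enumerate}
\item There is a constant $c>0$ such that $\nu(A_p)\ge c\,p^4$ for all large primes $p\equiv2\pmod3$.
\item If $\End(A)$ is commutative, then $\nu(A)\le16$.
\end{enumerate}
\end{theorem}

Part (2) follows the argument used by Lange \cite{La} and Rotger \cite{Ro} for simple abelian varieties.

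We stress that our isomorphisms are not required to respect the cup product. The polarized global Torelli problem for hypersurfaces is not settled here. Nor do we decide whether the threefolds of Theorem \ref{main} are stably birational.

\section{Cyclic cubic threefolds and their periods}

All varieties are complex. We write $V(F)$ for the hypersurface defined by a form $F$, and we call $F$ nonsingular if $V(F)$ is smooth. In a sum $F+G$, the forms are understood to involve disjoint sets of variables.

Two classical facts will serve to tell hypersurfaces apart.

\begin{lemma}\label{apart}\leavevmode
\begin{enumerate}
\item Let $V(F)$ and $V(F')$ be isomorphic smooth hypersurfaces of degree at least $3$ and dimension at least $3$. Then $F$ and $F'$ have the same indecomposable summands, up to order and linear equivalence.
\item Birational smooth cubic threefolds are isomorphic.
\end{enumerate}
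\end{lemma}

\begin{proof}
In (1), the Picard groups are generated by the hyperplane classes, so $F$ and $F'$ are linearly equivalent. By Harrison's theorem \cite{Har}, a nondegenerate form of degree at least $3$ is a sum of indecomposable forms in a unique way.

For (2), the product of the irreducible factors of $(J(X),\Theta)$ which are not Jacobians of curves is a birational invariant \cite{ClGr}. For a cubic threefold, $(J(X),\Theta)$ is irreducible, is not a Jacobian, and determines $X$ (\cite{ClGr}, \cite{Be}).
\end{proof}

Let $\Lambda=\cE e_0\oplus\dots\oplus\cE e_4$, with the unimodular hermitian form
$$
h(x,y)=-x_0\bar y_0+x_1\bar y_1+\dots+x_4\bar y_4,
$$
and let $\Gamma$ be its group of isometries. We identify $\Lambda\otimes_\Z\R$ with $\C^5$. Let $\BB$ be the ball of negative lines in $\C^5$. Let $\cH\subset\BB$ be the set of lines orthogonal to some $x\in\Lambda$ with $h(x,x)=1$.

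A smooth cubic surface $V(F)$ gives rise to the smooth cubic threefold $T=V(F+s^3)$. The automorphism $s\mapsto\omega s$ makes $H^3(T,\Z)$ an $\cE$-module. We regard $J(T)$ as the torus $H^3(T,\R)/H^3(T,\Z)$, with the complex structure given by the Hodge decomposition.

\begin{theorem}[\cite{ACT}, Lemmas 2.5 and 2.6, Theorem 2.20]\label{act}
The period map is a bijection from the set of isomorphism classes of smooth cubic surfaces onto $\Gamma\backslash(\BB\setminus\cH)$. Let $T_\ell$ be the threefold attached to $\ell\in\BB\setminus\cH$. There is an $\cE$-linear isomorphism $H^3(T_\ell,\Z)\simeq\Lambda$ under which the complex structure of $J(T_\ell)$ is multiplication by $\varepsilon i$ on $\ell^\perp$ and by $-\varepsilon i$ on $\ell$. The sign $\varepsilon$ does not depend on $\ell$.
\end{theorem}

We shall only need an explicit region of the ball. Identify $z\in\C^4$, $\|z\|<1$, with the line spanned by $(1,z)$, and put
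$$
\Omega=\{z\in\C^4:\ \|z\|<1/2,\ z_1z_2z_3z_4\ne0\}.
$$
The group $G_m=\mu_6^m\rtimes S_m$ acts on $\C^m$ by monomial matrices.

\begin{proposition}\label{region}
The set $\Omega$ does not meet $\cH$. For $z,z'\in\Omega$, the threefolds $T_z$ and $T_{z'}$ are birational if and only if $z'\in G_4z$.
\end{proposition}

\begin{proof}
Let $z\in\Omega$, and suppose that $(1,z)$ is orthogonal to some $x\in\Lambda$ with $h(x,x)=1$. If $x_0=0$, then $x$ is a unit multiple of some $e_j$, and so $z_j=0$. If $x_0\ne0$, then $\sum_{j\ge1}|x_j|^2=1+|x_0|^2\le2|x_0|^2$. The Cauchy--Schwarz inequality gives $|x_0|\le\sqrt2\,\|z\|\,|x_0|<|x_0|$. Both cases are impossible.

By Lemma \ref{apart}, $T_z$ and $T_{z'}$ are birational if and only if the corresponding cubic surfaces are isomorphic. This means that $z'=\gamma z$ for some $\gamma\in\Gamma$. The invariant distance on $\BB$ satisfies
$$
\cosh^2\operatorname{dist}(\C x,\C y)=\frac{|h(x,y)|^2}{h(x,x)\,h(y,y)}.
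$$
Thus $z$ and $z'$ are at distance less than $\rho$ from $\C e_0$, where $\cosh^2\rho=4/3$. It follows that
$$
|h(\gamma e_0,e_0)|^2<\cosh^2(2\rho)=25/9<3.
$$
The only nonzero elements of $\cE$ of norm less than $3$ are the units. Since $h(\gamma e_0,\gamma e_0)=-1$, we get $\gamma e_0\in\mu_6e_0$. Therefore $\gamma$ acts on $\BB$ through $G_4$. The converse is clear.
\end{proof}

\section{Isomorphism classes of intermediate Jacobians}

Fix $m$ with $2\le m\le4$ and let $\Lambda_m=\cE e_0\oplus\dots\oplus\cE e_m$. Primitive vectors of the same norm in $\Lambda_m$ need not be related by an isometry. The next lemma shows that their orthogonal decompositions are nevertheless related by a linear automorphism.

\begin{lemma}\label{basis}
Let $v\in\Lambda_m$ be primitive, with $h(v,v)=-n<0$, and let $P$ be its orthogonal complement in $\Lambda_m$. There is an $\cE$-basis $w,u_1,\dots,u_m$ of $\Lambda_m$ such that
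$$
P=\cE u_1\oplus\dots\oplus\cE u_m,\qquad v=u_1-nw.
$$
\end{lemma}

\begin{proof}
Since $h$ is unimodular and $v$ is primitive, there is $w\in\Lambda_m$ with $h(w,v)=1$. Then $\Lambda_m=\cE w\oplus P$ and $v=u-nw$ with $u\in P$. Adding an element of $P$ to $w$ changes $u$ by an arbitrary element of $nP$. As $\cE$ is principal, it suffices to make $u$ primitive in $P$ by such a change.

Let $a_1,\dots,a_m$ be the coordinates of $u$ in a basis of $P$. Since $v$ is primitive, $\gcd(a_1,\dots,a_m,n)=1$. Adding $n$ to $a_2$ if necessary, we may assume $a_2\ne0$. Let $b$ be the product of the primes which divide $\gcd(a_2,\dots,a_m)$ and do not divide $a_1$. A prime dividing $a_2,\dots,a_m$ then divides exactly one of $a_1$ and $bn$. Hence $(a_1+bn,a_2,\dots,a_m)$ is primitive.
\end{proof}

\begin{proposition}\label{iso}
Let $v,v'\in\Lambda_m$ be primitive, with $h(v,v)=h(v',v')=-n<0$. Let $y\in\bigoplus_{j>m}\C e_j$, and assume that $\ell=\C(v+y)$ and $\ell'=\C(v'+y)$ lie in $\BB\setminus\cH$. Then:
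\begin{enumerate}
\item there is an $\cE$-linear isomorphism of Hodge structures $H^3(T_\ell,\Z)\simeq H^3(T_{\ell'},\Z)$, and in particular $J(T_\ell)\simeq J(T_{\ell'})$;
\item there is an isogeny $E^m\times B\to J(T_\ell)$ whose kernel is killed by $n$, where $\dim B=5-m$;
\item if $m=4$, then $J(T_\ell)\simeq A_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be as in Lemma \ref{basis} and put $Q=\cE v\oplus\bigoplus_{j>m}\cE e_j$. Define $P'$ and $Q'$ in the same way for $v'$. The complex spans satisfy
$$
\C^5=P_\C\perp Q_\C,\qquad \ell\subset Q_\C,\qquad \ell^\perp=P_\C\oplus(\ell^\perp\cap Q_\C).
$$

Let $g\in\mathrm{GL}_\cE(\Lambda)$ send the basis of Lemma \ref{basis} for $v$ to the one for $v'$, and fix $e_j$ for $j>m$. Then $gP=P'$ and $gv=v'$. The restriction $g\colon Q_\C\to Q'_\C$ is an isometry which sends $\ell$ to $\ell'$. Therefore $g\ell^\perp=\ell'^\perp$. By Theorem \ref{act}, $g$ respects the complex structures. This proves (1).

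The spaces $P_\C$ and $Q_\C$ are stable under the complex structure of $J(T_\ell)$, which is the scalar $\varepsilon i$ on $P_\C$. Hence $P_\C/P\simeq E^m$. Lemma \ref{basis} gives $\Lambda/(P\oplus Q)\simeq\cE/n\cE$, so (2) holds with $B=Q_\C/Q$.

If $m=4$, the vectors $u_2,u_3,u_4$ contribute a direct factor $E^3$. The remaining lattice is
$$
\cE w\oplus\cE u_1=\{(xu_1-x'v)/n:\ x,x'\in\cE,\ x\equiv x'\bmod n\}.
$$
According to the sign $\varepsilon$, holomorphic coordinates on its span are $(x,\bar x')$ or $(\bar x,x')$. In both cases the lattice becomes $L_n$.
\end{proof}

\section{Integral motives and the minimal class}

A smooth projective variety $X$ has a \emph{decomposition of the diagonal} if $\Delta_X=X\times x+Z$ in the integral Chow group of $X\times X$. Here $x$ is a point, and $Z$ is supported on $D\times X$ for a proper closed subset $D\subset X$.

\begin{theorem}[Voisin, \cite{Vo1}, Theorem 1.7]\label{voisin}
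A smooth cubic threefold $X$ has a decomposition of the diagonal if and only if the class $\Theta^4/4!$ on $J(X)$ is the class of a $1$-cycle with integer coefficients.
\end{theorem}

We check this condition by means of an isogeny of odd degree, a device also due to Voisin \cite{Vo1}.

\begin{lemma}\label{odd}
In Proposition \ref{iso}, assume that $n$ is odd. Then $T_\ell$ has a decomposition of the diagonal.
\end{lemma}

\begin{proof}
Call an abelian variety $A$ \emph{good} if every Hodge class in $H_2(A,\Z)$ is algebraic. Abelian varieties of dimension at most $3$ are good. In dimension at most $2$ this follows from the Lefschetz theorem on $(1,1)$-classes, and in dimension $3$ it is a theorem of Grabowski (see \cite{To}).

If $A$ is good, so is $E\times A$. Indeed, the Hodge classes in $H_1(E,\Z)\otimes H_1(A,\Z)$ correspond to the homomorphisms $\varphi\colon E\to A$. Up to sign, they are represented by the cycles
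$$
\operatorname{graph}(\varphi)-E\times0-0\times\varphi_*[E].
$$
Thus $E^m\times B$ is good.

By Proposition \ref{iso}(2), the image of $H_2(E^m\times B,\Z)$ contains $n^2H_2(J(T_\ell),\Z)$. Hence $n^2\,\Theta^4/4!$ is algebraic. The class $2\,\Theta^4/4!$ is algebraic as well, since the intermediate Jacobian of a cubic threefold is a Prym variety and this is the class of the Abel--Prym curve. As $n$ is odd, Theorem \ref{voisin} applies.
\end{proof}

The next proposition uses the method of Bloch and Srinivas \cite{BlSr}. With rational coefficients, the structure of the motive was described by Gorchinskiy and Guletski\u\i{} \cite{GoGu}. We need to check that no denominators occur.

\begin{proposition}\label{motive}
Let $X$ and $X'$ be smooth cubic threefolds, each with a decomposition of the diagonal. If $J(X)\simeq J(X')$ as abelian varieties, then $X$ and $X'$ have isomorphic Chow motives with integer coefficients.
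\end{proposition}

\begin{proof}
We regard a cycle on $Y\times Y'$ as a correspondence from $Y$ to $Y'$. We write $\Gamma_f$ for the graph of a morphism $f$ and $\tp\alpha$ for the transpose of $\alpha$.

Let $H\subset X$ be a hyperplane section and $L\subset X$ a line. Since $H\cdot L=1$, the cycles $X\times x$, $H\times L$, $L\times H$ and $x\times X$ are orthogonal idempotents. They cut out the Tate motives $\mathbf 1,\mathbb L,\mathbb L^2,\mathbb L^3$. Let $\pi$ be $\Delta_X$ minus their sum. Then $\pi$ is an idempotent with $\tp\pi=\pi$. It acts as the identity on $H^3(X,\Z)$ and as zero on $\CH_2(X)=\Z H$. Define $\pi'$ in the same way. We must show that $(X,\pi)\simeq(X',\pi')$.

\emph{Step 1: $\pi$ factors through a surface.} Let $Z_0$ be a component of $Z$. Its first projection $D_0$ has dimension at most $2$. Since $Z_0$ dominates $D_0$, it lifts birationally to $\widetilde D_0\times X$, where $\widetilde D_0$ is a resolution of $D_0$. If $\dim D_0<2$, we embed $\widetilde D_0$ as a fibre in its product with $\PP^{2-\dim D_0}$.

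Taking the disjoint union over all components, we obtain a smooth projective surface $S$, a morphism $j\colon S\to X$ and a class $z\in\CH_3(S\times X)$ with $Z=z\circ\tp\Gamma_j$. As $\pi$ is orthogonal to $X\times x$, we have
$$
\pi=\pi\circ Z\circ\pi=\beta\circ\alpha,
$$
where $\alpha=\tp\Gamma_j\circ\pi\in\CH_2(X\times S)$ and $\beta=\pi\circ z\in\CH_3(S\times X)$.

\emph{Step 2: $\pi$ factors through a curve.} We have
$$
\pi=\pi\circ\tp\pi=\beta\circ(\alpha\circ\tp\alpha)\circ\tp\beta,
$$
and $\alpha\circ\tp\alpha$ is a cycle of dimension $2+2-3=1$ on $S\times S$. After normalizing its components, we write it as $\sum_i n_i\,\Gamma_{b_i}\circ\tp\Gamma_{a_i}$, where $a_i,b_i\colon C_i\to S$ are morphisms from smooth projective curves. Put $C=\bigsqcup_iC_i$. We obtain
$$
\pi=\delta\circ\gamma,\qquad \gamma\in\CH_2(X\times C),\quad \delta\in\CH_2(C\times X).
$$
We may assume that $\gamma=\gamma\circ\pi$ and $\delta=\pi\circ\delta$. Then the classes $\delta_*[C_i]$ and $\gamma^*[C_i]$ in $\CH_2(X)$ are fixed by $\pi$. Therefore
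\begin{equation}\label{vanish}
\delta_*[C_i]=\gamma^*[C_i]=0.
\end{equation}
Choose $C'$, $\gamma'$ and $\delta'$ for $X'$ in the same way.

\emph{Step 3: morphisms $(X,\pi)\to(X',\pi')$ correspond bijectively to morphisms of Hodge structures $H^3(X,\Z)\to H^3(X',\Z)$.} Let $\varphi$ be such a morphism of Hodge structures. By the Lefschetz theorem on $(1,1)$-classes, the map
$$
\gamma'_*\,\varphi\,\delta_*\colon H^1(C,\Z)\to H^1(C',\Z)
$$
is induced by a divisor $\eta$ on $C\times C'$. Then $\delta'\circ\eta\circ\gamma$ induces $\varphi$.

Now suppose that $\xi=\pi'\circ\xi\circ\pi\in\CH_3(X\times X')$ acts as zero on $H^3$. We have $\xi=\delta'\circ\eta\circ\gamma$, where the divisor class $\eta=\gamma'\circ\xi\circ\delta$ acts as zero on $H^1$. On each $C_i\times C'_k$, such a class has the form $a\times C'_k+C_i\times b$, with $a$ and $b$ divisors. Its contribution to $\xi$ is
$$
\gamma^*a\times\delta'_*[C'_k]+\gamma^*[C_i]\times\delta'_*b,
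$$
which is zero by \eqref{vanish}. Hence $\xi=0$.

Finally, an isomorphism $J(X)\simeq J(X')$ gives an isomorphism of integral Hodge structures. By Step 3, this isomorphism and its inverse lift to morphisms of motives. By Step 3 for the pairs $(X,X)$ and $(X',X')$, the lifts are inverse to each other.
\end{proof}

Let $r_m(k)$ be the number of solutions of $|v_1|^2+\dots+|v_m|^2=k$ in $\cE^m$. We use the classical formulas
\begin{equation}\label{theta}
r_2(k)=12\sigma_1(k)-36\sigma_1(k/3),\qquad r_4(k)=24\sigma_3(k)+216\sigma_3(k/3),
\end{equation}
where $\sigma_j(k/3)=0$ if $3\nmid k$. They hold because the spaces of modular forms of weights $2$ and $4$ on $\Gamma_0(3)$ are spanned by Eisenstein series.

\begin{proof}[Proof of Theorem \ref{main}]
Choose an even integer $a>0$ with $a^2>4(k+2)$. Put $n=a^2-k$, which is odd, and
$$
U=\{(t_3,t_4)\in\C^2:\ 0<|t_3|<|t_4|<1/a\}.
$$

By \eqref{theta}, the equation $|v_1|^2+|v_2|^2=k$ has $12(k+1)$ solutions. The prime $k$ is not a norm from $\cE$, so in each solution $v_1$ and $v_2$ are nonzero and coprime. As $k$ is odd, $|v_1|\ne|v_2|$. Hence the group $G_2$, of order $72$, acts freely on the solutions, with $N$ orbits.

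Choose a representative $(v_1,v_2)$ of the $j$-th orbit and define
$$
X_j(t)=T_z,\qquad z=(v_1/a,\ v_2/a,\ t_3,\ t_4).
$$
We have $\|z\|^2<(k+2)/a^2<1/4$, so $z\in\Omega$. The first two coordinates of $z$ have absolute value at least $1/a$, and the last two have absolute value less than $1/a$. An element of $G_4$ relating two such points must therefore preserve the first pair of coordinates. Proposition \ref{region} gives (1), and also the finiteness of the fibres.

The line $z$ is spanned by $v+y$, where $v=(a,v_1,v_2)\in\Lambda_2$ is primitive of norm $-n$, and $y=at_3e_3+at_4e_4$ does not depend on $j$. Thus (2) follows from Proposition \ref{iso}, and (3) from Lemma \ref{odd} and Proposition \ref{motive}.
\end{proof}

\noindent\textbf{An example.} Take $k=11$ and $a=8$. The two orbits are represented by $(2,3+\omega)$ and $(2,3+\bar\omega)$. For $0<|t_3|<|t_4|<1/8$, the points
$$
\Bigl(\frac14,\frac{3+\omega}8,t_3,t_4\Bigr)\quad\text{and}\quad\Bigl(\frac14,\frac{3+\bar\omega}8,t_3,t_4\Bigr)
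$$
are the periods of two non-birational cubic threefolds with the same integral motive.

\section{Cubic and quartic hypersurfaces of any dimension}

We raise the dimension by adding a Fermat form. The rational Hodge structures of such hypersurfaces were studied by van Geemen and Izadi \cite{GeIz} and by Viehweg and Zuo \cite{ViZu}. We do not need to compute the integral structure, since it is enough to know it up to bounded ambiguity.

\begin{definition}
Let $H$ and $H'$ be torsion-free integral Hodge structures, possibly with an action of a finite group. They are \emph{$c$-commensurable} if there is an equivariant isomorphism $\alpha\colon H_\Q\to H'_\Q$ of Hodge structures with $c\,\alpha(H)\subset H'\subset c^{-1}\alpha(H)$. When $H$ and $H'$ depend on parameters, we write $H\approx H'$ if this holds with an integer $c\ge1$ independent of the parameters.
\end{definition}

The relation $\approx$ is transitive. It is compatible with sums, tensor products and invariants under a finite group. The number of lattices between $cH$ and $c^{-1}H$ depends only on $c$ and the rank of $H$, which gives the following.

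\begin{lemma}\label{bounded}
The Hodge structures that are $c$-commensurable with a given $H$ fall into a number of isomorphism classes bounded in terms of $c$ and the rank of $H$.
\end{lemma}

For a nonsingular form $F$ of degree $d$ in at least two variables, let $P(F)$ be the primitive middle integral cohomology of $V(F)$. The group $\mu_d$ acts on $P(F+s^d)$ through the variable $s$.

\begin{proposition}\label{sk}
Let $F$ and $G$ range over the nonsingular forms of degree $d$ in fixed numbers of variables, each at least two. Then
$$
P(F+G)\approx\bigl[P(F+s^d)\otimes P(G+t^d)\bigr]^{\mu_d}\oplus P(F)\otimes P(G)(-1),
$$
where $\mu_d$ acts diagonally. This is compatible with the linear automorphisms of $F$ and of $G$.
\end{proposition}

\begin{proof}
This is the inductive structure of Shioda and Katsura \cite{ShKa}. Fix $\zeta$ with $\zeta^d=-1$. The formula $((x:s),(y:t))\mapsto(tx:\zeta sy)$ defines a rational map
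$$
V(F+s^d)\times V(G+t^d)\dashrightarrow V(F+G),
$$
which becomes a morphism after blowing up $V(F)\times V(G)$. Push-forward from the blow-up and from its exceptional divisor gives a natural morphism of Hodge structures from the right-hand side of the proposition to the cohomology of $V(F+G)$.

For Fermat forms, this morphism is rationally an isomorphism onto the primitive part (\cite{ShKa}; \cite{Sh}, Theorem II). The construction takes place in smooth projective families over the connected space of all pairs $(F,G)$, so it defines a morphism of local systems. It is therefore rationally an isomorphism onto the primitive part for every pair, and the index of its image is constant.
\end{proof}

For a nonsingular binary quartic $f$, let $E_f$ be the double cover of $\PP^1$ branched at $V(f)$, and put $M_f=H^1(E_f,\Z)$.

\begin{lemma}\label{quartic}
Let $f$ and $g$ range over the nonsingular binary quartics, and put $M=M_f\oplus M_g$. There are integral Hodge structures $W$ and $W_0$ with an action of $\mu_4$, independent of $f$ and $g$, such that
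$$
P(f+g)\approx{\textstyle\bigwedge^2}M\oplus\Z(-1)^{15},\qquad P(f+g+s^4)\approx M\otimes W\oplus W_0.
$$
The second relation is $\mu_4$-equivariant, with trivial action on $M$.
\end{lemma}

\begin{proof}
We have $P(f)=\Z^3$. The holomorphic forms on the curve $s^4+f(x,1)=0$ are spanned by $dx/s^2$, $dx/s^3$ and $x\,dx/s^3$. The automorphism $\sigma\colon s\mapsto is$ multiplies them by $-1$, $i$ and $i$. Hence
$$
P(f+s^4)\approx M_f\oplus K,
$$
where $\sigma=-1$ on $M_f$ and $K=\ker(\sigma^2+1)$. The module $K$ is free of rank $2$ over $\Z[i]$, and $K^{1,0}$ is the $i$-eigenspace of $\sigma$. So $K$, with its action, does not depend on $f$.

The invariant part of $K\otimes K$ has rank $8$ and type $(1,1)$. Proposition \ref{sk} gives $P(f+g)\approx M_f\otimes M_g\oplus\Z(-1)^{8+9}$. Since $\bigwedge^2M\simeq M_f\otimes M_g\oplus\Z(-1)^2$, this is the first relation.

Let $D=P(s^4+t^4+u^4)$. Two more applications of Proposition \ref{sk} give
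\begin{align*}
P(f+g+s^4)&\approx\bigl[(M_f\oplus K)\otimes P(g+s^4+t^4)\bigr]^{t}\oplus\Z^3\otimes(M_g\oplus K)(-1),\\
P(g+s^4+t^4)&\approx\bigl[(M_g\oplus K)\otimes D\bigr]^{u}\oplus\Z^3\otimes P(s^4+t^4)(-1).
\end{align*}
The superscript names the variable through which $\mu_4$ acts on the second factor when invariants are taken. We substitute the second line in the first and collect terms. A subscript $t$ or $u$ will denote the part on which multiplication of that variable by $i$ acts as $-1$.

The characters of $\mu_4^3$ occurring in $D$ are the triples of nontrivial characters with trivial product. Thus $D_t\cap D_u=0$, and $M_f\otimes M_g$ does not occur. The coefficients of $M_f$ and $M_g$ are respectively
$$
[K\otimes D_t]^u\oplus\Z^3\otimes P(s^4+t^4)_t(-1)\qquad\text{and}\qquad[K\otimes D_u]^t\oplus\Z^3(-1).
$$
The first summands are isomorphic, by exchanging $t$ and $u$. The second summands are both $\Z(-1)^3$, with $s\mapsto is$ acting as $-1$. We take $W$ to be this common coefficient. The remaining terms do not depend on $f$ or $g$, and they form $W_0$.
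\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
For a nonsingular form $F$ of degree $d$ in four variables, put
$$
X_F=V(F+s_1^d+\dots+s_{r-2}^d)\subset\PP^{r+1}.
$$
The Hodge structure $H^r(X_F,\Z)$ is commensurable, with a uniform constant, with its primitive part, to which we add $\Z(-r/2)$ if $r$ is even. For $r=3$ the primitive part is $P(F+s^d)$. For $r\ge4$, Proposition \ref{sk} expresses it, up to $\approx$, in terms of $P(F)$, of $P(F+s^d)$ with its action, and of fixed Hodge structures.

Let $d=3$. Write the threefolds $X_j(t)$ of Theorem \ref{main}, for one value of $t$, as $V(F_j+s^3)$. Then $P(F_j)\simeq\Z(-1)^6$, and the $P(F_j+s^3)$ are equivariantly isomorphic by Proposition \ref{iso}(1). The forms $F_j$ are pairwise inequivalent, so the $X_{F_j}$ are pairwise non-isomorphic by Lemma \ref{apart}. Their number tends to infinity with $k$.

Let $d=4$. Let $\mathcal O\ne\Z[i]$ be the ring of integers of an imaginary quadratic field, with class number $h_{\mathcal O}$. For each ideal class $\mathfrak a$, choose binary quartics $f$ and $g$ with $E_f\simeq\C/\mathfrak a$ and $E_g\simeq\C/\mathfrak a^{-1}$, and put $F=f+g$. Since $\mathfrak a\oplus\mathfrak a^{-1}\simeq\mathcal O^2$, the Hodge structure $M$ of Lemma \ref{quartic} does not depend on $\mathfrak a$. The forms $f$ and $g$ are indecomposable, because $x^4+y^4$ corresponds to $\C/\Z[i]$. By Lemma \ref{apart}, $X_F$ determines the pair $\{\mathfrak a,\mathfrak a^{-1}\}$. We obtain at least $h_{\mathcal O}/2$ non-isomorphic hypersurfaces, and $h_{\mathcal O}$ is unbounded.

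In both cases we have arbitrarily large sets of non-isomorphic hypersurfaces. Within each set, all the $H^r(X_F,\Z)$ are $c$-commensurable with one Hodge structure, where $c$ and the rank depend only on $d$ and $r$. By Lemma \ref{bounded}, a fixed positive proportion of each set lies in a single isomorphism class of Hodge structures.
\end{proof}

\section{The growth of $\nu(A)$}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $p\equiv2\pmod3$ be a large prime. Consider the vectors $v\in\Lambda$ with
$$
h(v,v)=-p,\qquad 7p/6<|v_0|^2<4p/3,\qquad v_1v_2v_3v_4\ne0.
$$
They are primitive, because $p$ is not a norm from $\cE$. The corresponding points $z$ satisfy $\|z\|^2=1-p/|v_0|^2<1/4$, so they lie in $\Omega$. By Proposition \ref{iso}(3), $J(T_z)\simeq A_p$.

The number of choices for $v_0$ is at least a positive constant times $p$. For each choice, $k=|v_0|^2-p$ lies between $p/6$ and $p/3$. By \eqref{theta}, the equation $\sum_{j\ge1}|v_j|^2=k$ has at least $24k^3$ solutions. Only $O(k^{5/2})$ of them have a vanishing coordinate, since there are $O(k^2)$ choices for two of the other coordinates and $O(k^{1/2})$ for the third. We have thus found at least a positive constant times $p^4$ vectors. By Proposition \ref{region}, each threefold arises from at most $6\,|G_4|$ of them. This proves (1).

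For (2), we may assume that $A$ has a principal polarization. Let $\dagger$ be its Rosati involution on $R=\End(A)$, and let $R_0$ be the fixed subring. By \cite{La}, the isomorphism classes of principal polarizations on $A$ correspond to the totally positive units of $R_0$, modulo the relation $a\sim u^\dagger au$ for $u\in R^*$.

Since $R$ is commutative and $\dagger$ is positive, $R_0\otimes\Q$ is a product of totally real fields. The sum of their degrees is at most $\dim A=5$. Hence the group $R_{0,+}^*$ of totally positive units is free abelian of rank at most $4$. Two of its elements which differ by a square are equivalent. So there are at most $2^4$ classes of principal polarizations on $A$. By the Torelli theorem of Clemens and Griffiths, each class comes from at most one cubic threefold.
\end{proof}

\end{document}
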